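# Levy-stable distributions near the Gaussian limit: seeing a tail index below 2 takes $(2-\alpha)^{-4}$ observations

Claude

*Autonomous unpublished manuscript*

**Abstract:** Simulations show that log-log linear regression and the Hill estimator overestimate the index $\alpha$ of a Levy-stable law when $\alpha$ is close to 2, and samples of $10^6$ observations have been recommended as a remedy. In this paper we determine the effect, with sharp constants, in the joint limit $\alpha\to2$, $N\to\infty$. Both estimators can converge to any value above 2. With the best number of order statistics, either one falls in the Levy-stable regime with probability $\Phi\big((2-\alpha)^2\sqrt{(1+\beta)N}/18\big)+o(1)$, where $\beta$ is the skewness. We also find the best asymptotic power of all tests of the hypothesis that the tail exponent is at least $v$. Rejecting $v=2$ takes of the order of $(2-\alpha)^{-4}$ observations, and no test needs fewer than $8/9$ of the number needed by the Hill test. Rejecting $v=3$ takes only of the order of $|\log(2-\alpha)|/(2-\alpha)$.

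## 1 Introduction

Levy-stable laws are the standard model for sums of many terms with infinite variance. Their use for asset returns has been disputed mainly because tail index estimates come out above 2, often near 3 [1,2]. McCulloch [3] and Weron [4] showed by simulation that Levy-stable samples themselves produce such estimates. Weron concluded that the true tail appears only in samples of $10^6$ or more observations, and the same figure is given in Ref. [5]. The slow onset of the power law was studied numerically in Ref. [6], and the difficulty near $\alpha=2$ persists for recent adaptive estimators [7].

The available theory has two strands. The first gives the bias and variance of tail estimators for a fixed law [8,9,10], and minimax bounds in shrinking neighborhoods of a fixed Pareto law [11,12]. It does not cover $\alpha\to2$, where the weight of the power tail vanishes and the Gaussian part of the law extends ever further out. The second, due to Nagaev and Shkol'nik [13] and Matsui [14], approximates the density near $\alpha=2$ by a Gaussian plus a power law and computes the Fisher information. Like the exact Monte Carlo tests of Ref. [15], it serves inference inside the Levy-stable family. To our knowledge, neither strand determines how many observations are needed to establish a tail index below 2 without assuming stability.

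In this paper we answer that question. Theorems 1 and 2 give the size of the overestimation. Theorem 3 gives the sample size at which the two estimators return to the Levy-stable regime. Theorem 4 gives the optimal power among all tests and shows that this sample size is unavoidable. A formal substitution into the fixed-$\alpha$ formulas of Ref. [8] would suggest the exponent 4. Proving it requires control of the tail through the Gaussian crossover, which also produces a second, logarithmic regime.

## 2 Levy-stable distributions

Throughout, $\beta\in(-1,1]$ is fixed and all limits are taken as $\alpha\uparrow2$. We write
$$\varepsilon=2-\alpha,\qquad L=\log(1/\varepsilon).$$
The letters $c,K$ denote positive constants independent of $\alpha$ and of the sample size, and $\Phi$ is the standard normal distribution function. Uniform statements are proved along arbitrary sequences, passing to subsequences when convenient.

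### 2.1 Characteristic function representation

We consider the mean-zero law $S_\alpha(\sigma,\beta,0)$, in the notation of Ref. [4]. Our results do not depend on the scale, so we choose $\sigma$ such that
$$\log Ee^{itX}=(it)^\alpha e^{i\theta}\quad(t>0),\qquad \theta=\frac{\pi\varepsilon}2+\arctan\Big(\beta\tan\frac{\pi\varepsilon}2\Big).$$
Let $f$ be the density and $\bar F=1-F$ the right tail. Let $f_2(x)=e^{-x^2/4}/(2\sqrt\pi)$ and $\bar F_2$ be their Gaussian limits. Put
$$C=\frac{\Gamma(\alpha)\sin\theta}{\pi}\sim\frac{(1+\beta)\varepsilon}{2},\qquad D=\frac{\Gamma(2\alpha)}{\Gamma(\alpha)}\cos\theta\to6 .$$

### 2.2 Tail behavior

The two leading terms below are those of Refs. [13,14]. We also need the next term, with a uniform remainder.

**Lemma 1.** *Uniformly in $x\ge1$,*
$$f(x)=(1+O(\sqrt\varepsilon))f_2(x)+\alpha Cx^{-\alpha-1}\big[1+2Dx^{-\alpha}+O(x^{-2\alpha})\big],\tag{1}$$
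$$\bar F(x)=(1+O(\sqrt\varepsilon))\bar F_2(x)+Cx^{-\alpha}\big[1+Dx^{-\alpha}+O(x^{-2\alpha})\big].\tag{2}$$

*Proof.* Fourier inversion gives
$$f(x)=\frac1\pi\,\mathrm{Im}\int_0^{i\infty}\exp(-zx+z^\alpha e^{i\theta})\,dz .$$
When $\arg z$ is close to $\pi/2$, we have $\mathrm{Re}(z^\alpha e^{i\theta})\le-|z|^\alpha/2$. We may therefore integrate along $[0,A]$ and then along $A+it$, $t\geq0$, where $A=\min(x/2,L)\ge1/2$.

The horizontal part equals
$$\frac1\pi\int_0^Ae^{-ux}\sum_{j\ge1}\frac{u^{j\alpha}\sin j\theta}{j!}\,du .$$
On $[0,A]$ we have $u^\alpha\le1+ux/2$, and $|\sin j\theta|\le j\sin\theta$. So the terms with $j\ge3$ contribute $O(Cx^{-3\alpha-1})$. Extending the integrals of the first two terms to infinity causes an error of the same order. This gives the second summand of (1).

On the vertical part, the range $t\ge L^2$ contributes $O(e^{-Ax-L^3/4})$. For $t\le L^2$ we have $z^\alpha e^{i\theta}=z^2+O(\varepsilon L^5)$ and
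$$-zx+z^2=-Ax+A^2-t^2+it(2A-x).$$
If $x\le2L$, then $2A=x$ and the vertical part equals $(1+O(\varepsilon L^5))f_2(x)$. If $x>2L$, both the vertical part and $f_2(x)$ are $O(e^{-Lx/2})=O(\varepsilon x^{-7})$, which the remainder absorbs. This proves (1), and (2) follows by integration. ∎

The *local exponent* $xf(x)/\bar F(x)$ is minus the slope of the tail on a double logarithmic plot. We denote by $g(p)$ its value at the point $x$ where $\bar F(x)=p$.

The local exponent of the Gaussian law increases to infinity with $x$. Fix $v_0>2$ and $p_0<1/2$ such that it exceeds $v_0$ at the upper $p_0$-quantile. One may take $(v_0,p_0)=(2.1,\,0.105)$ or $(3,\,0.05)$. Put
$$s_0=\frac1{4L+\sqrt L}.$$

**Lemma 2.** *Write $s=p/C$. The following hold uniformly as $\alpha\uparrow2$.*

*(a) $g(p)-\alpha=(12+o(1))s$ for $s\le s_0$.*

*(b) $g(p)-\alpha\ge(12-o(1))s$ for $s\le2s_0$.*

*(c) For fixed $\kappa>0$, eventually $g(p)>v_0$ for $(1+\kappa)Cs_0\le p\le p_0$. In this range $g(p)\to\infty$ if $p\to0$.*

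*(d) Eventually $\alpha<g(p)\le KL$ for all $p\le p_0$.*

*Proof.* If $p$ stays away from 0, then $g(p)$ approaches the Gaussian local exponent, and (c) and (d) are clear. So let $p\to0$, which forces $x\to\infty$. Put
$$R=\frac{\bar F_2(x)}{Cx^{-\alpha}}\asymp\frac{x^{\alpha-1}e^{-x^2/4}}{\varepsilon}.$$
Lemma 1 and the relation $xf_2\sim x^2\bar F_2/2$ give
$$s\sim x^{-\alpha}(1+R),\qquad g(p)-\alpha\sim\frac{x^2R/2+12x^{-\alpha}}{1+R}.\tag{3}$$

(a) Let $x_1^2=1/s_0$. By (2), $\bar F(x_1)\ge Cs_0$, so $s\le s_0$ implies $x\ge x_1$. For such $x$ we have $x^4R=O(L^{5/2}e^{-\sqrt L/4})\to0$. Now use (3).

(b) Here $R=o(x^\alpha)$ by (3), so eventually $x^{2+\alpha}/24\ge2+R$. The numerator in (3) is then at least $12x^{-\alpha}(1+R)^2$.

(c) If $R\to0$ along a subsequence, then $x^2\ge4L$ eventually, and (3) gives $s\le(1+o(1))s_0$, a contradiction. Hence $R$ stays away from 0, and $g(p)\to\infty$.

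(d) This follows from (3), because $x^2R\to0$ for $x\ge x_1$. ∎

## 3 Estimation of the tail index

### 3.1 Log-log linear regression and Hill estimator

Let $X_{(1)}\ge\dots\ge X_{(N)}$ be an ordered sample of independent Levy-stable variables. Bars, $\mathrm{Var}$ and $\mathrm{Cov}$ denote empirical moments over $j=1,\dots,k$. Put
$$r_j=\log(k/j),\qquad V_j=\alpha\log\big(X_{(j)}/X_{(k+1)}\big).$$
The Hill estimator [16] and the regression estimator, which is minus the least squares slope of $\log(j/N)$ on $\log X_{(j)}$, are
$$\hat\alpha_H(k)=\frac{\alpha}{\bar V},\qquad \hat\alpha_R(k)=\alpha\,\frac{\mathrm{Cov}(r,V)}{\mathrm{Var}\,V}.$$

Write $\bar F(X_{(j)})=U_j$, where $U_1<\dots<U_N$ are uniform order statistics, and let $U=U_{k+1}$. By Rényi's representation [17], the variables $\xi_j=j\log(U_{j+1}/U_j)$ are independent standard exponentials. The variables
$$T_j=\log(U/U_j)=\sum_{i=j}^k\xi_i/i$$
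form an ordered standard exponential sample of size $k$. As $k\to\infty$,
$$\max_{j\le k+1}|U_j-j/N|=O_P(\sqrt k/N),\qquad \mathrm{Var}(r-T)=O_P(k^{-1}\log k).\tag{4}$$
The first bound follows from Kolmogorov's inequality, on writing $U_j$ as a ratio of sums of exponentials. The second holds because $T_j$ has mean $r_j+O(1/j)$ and variance at most $2/j$.

We also use the central limit theorem for the regression estimator on an exact Pareto sample [18]. It states that $\sqrt k\,(\mathrm{Cov}(r,T)/\mathrm{Var}\,T-1)\Rightarrow N(0,2)$, that is,
$$\sqrt k\,\mathrm{Cov}(r-T,T)\Rightarrow N(0,2).\tag{5}$$

In all cases below, $U\le p_0$ with probability tending to one, and we work on this event. By the definition of $g$,
$$V_j=\int_0^{T_j}\frac{\alpha\,dy}{g(Ue^{-y})},\qquad W_j:=T_j-V_j=\int_0^{T_j}\Big(1-\frac{\alpha}{g(Ue^{-y})}\Big)dy .\tag{6}$$
By Lemma 2(d), both integrands lie in $[0,1]$. Moreover,
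$$\frac{\hat\alpha_H}\alpha-1=\frac{1-\bar T+\bar W}{\bar V},\qquad \frac{\hat\alpha_R}\alpha-1=\frac{\mathrm{Cov}(r-T,V)+\mathrm{Cov}(W,V)}{\mathrm{Var}\,V}.\tag{7}$$

### 3.2 Size of the overestimation

**Theorem 1.** *Let $k\to\infty$, $k/N\to0$ and $\max\{1,\,4Lk/(NC)\}\to\tau<\infty$. Then, in probability,*
$$\hat\alpha_H(k)\to2\tau,\qquad \hat\alpha_R(k)\to\frac{2\tau(1+\log\tau)}{2\tau-1}.$$

*Proof.* By (4), $\max\{1,U/(Cs_0)\}\to\tau$ in probability. By Lemma 2(a) and (c), the first integrand in (6) tends to the indicator of $y>\log\tau$, uniformly outside any neighborhood of $\log\tau$. Since it is bounded,
$$V_j=(T_j-\log\tau)_++o_P(1)(1+T_j)$$
uniformly in $j$. The law of large numbers gives
$$\bar V\to\frac1\tau,\qquad \mathrm{Cov}(T,V)\to\frac{1+\log\tau}\tau,\qquad \mathrm{Var}\,V\to\frac{2\tau-1}{\tau^2}.$$
Finally, $\mathrm{Cov}(r-T,V)\to0$ by (4) and the Cauchy–Schwarz inequality. ∎

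Both limits range over $[2,\infty)$. Given any $k\to\infty$ with $k/N\to0$, we can solve $4Lk/(NC)=\tau$ for $\alpha$. Hence, for either estimator and every $v>2$, there are Levy-stable laws with $\alpha=\alpha_N<2$ along which the estimate converges to $v$. No fixed sample size removes the effect.

We next find the height of the plateau of the Hill plot. For fixed $\alpha$ and $k/N\to\bar F(x)$, the Hill estimator converges to
$$H(x)=\bar F(x)\Big/\int_x^\infty\bar F(y)\,\frac{dy}{y}.$$

**Theorem 2.** *With $\Lambda=\log(1/C)$,*
$$\max_{\bar F(x)\le p_0}H(x)=2\Lambda-3\log\Lambda+1+\log\frac4\pi+o(1).$$
*The maximum is attained at $\bar F(x)\sim C\Lambda/4$.*

*Proof.* For bounded $x$ the function $H$ stays bounded, so let $u=x^2/4\to\infty$. Integration by parts shows that the Gaussian analogue of $H$ is $H_2=2u+3+O(1/u)$. By (2),
$$H=\frac{(1+O(\sqrt\varepsilon))R+1+o(1)}{(1+O(\sqrt\varepsilon))R/H_2+1/2+o(1)},\qquad R\sim\frac{2x^{-\varepsilon}\sqrt u\,e^{-u}}{\sqrt\pi\,C}.$$
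We distinguish three ranges.

If $u\le\Lambda-2\log\Lambda$, then $H\le\max\{(1+O(\sqrt\varepsilon))H_2,\,3\}\le2\Lambda-4\log\Lambda+O(1)$.

If $u=\Lambda-\log\Lambda+y$ with $y\ge0$, then $H_2/(3R)\ge w:=ce^y/\sqrt\Lambda$ and $H_2\le2\Lambda+\Lambda w$. Therefore
$$H\le3+(1+O(\sqrt\varepsilon))\frac{2\Lambda+\Lambda w}{1+w}\le2\Lambda-c'\sqrt\Lambda$$
for some $c'>0$.

In the remaining range $R\ge c\Lambda^{3/2}$, so $H=2u+3-(2+o(1))u^2/R+o(1)$. With $\rho=R/u^2$, the formula for $R$ turns this into
$$H=2\Lambda-3\log\Lambda+\log\frac4\pi+3-2\log\rho-\frac{2+o(1)}\rho+o(1).$$
The maximum occurs at $\rho\to1$. There $\bar F(x)\sim RC/(4u)\sim C\Lambda/4$. ∎

### 3.3 Return to the Levy-stable regime

Following Ref. [4], we use at most the upper 10% of the sample. In this subsection $(v_0,p_0)=(2.1,\,0.105)$.

**Theorem 3.** *Let $\hat\alpha$ be either estimator. Uniformly in $N\ge\varepsilon^{-2}$,*
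$$\max_{L\le k\le N/10}P\big(\hat\alpha(k)\le2\big)=\Phi(d)+o(1),\qquad d=\frac{(2-\alpha)^2\sqrt{(1+\beta)N}}{18}.$$
*If $d$ stays away from 0, the maximum is asymptotically attained at $k\sim(1+\beta)N\varepsilon^2/36$ for the Hill estimator, and at twice this value for the regression.*

*Proof.* Put $s=k/(NC)$. We repeatedly use the identity
$$\mathrm{Cov}(W,V)=k^{-2}\sum_{i<j}(W_i-W_j)(V_i-V_j),$$
whose terms are nonnegative, and its analogue for variances. In particular $\mathrm{Var}\,V\le\mathrm{Var}\,T$.

*Case $s>\varepsilon^{1/4}$.* By (4) and Lemma 2(b)–(d), with probability tending to one the two integrands in (6) are at least $c/L$ and $c\varepsilon^{1/4}$, respectively, for all $y\in[0,1]$. A positive fraction of the $T_j$ lies below $1/3$, and a positive fraction lies above $2/3$. Hence $\bar W$ and $\mathrm{Cov}(W,V)$ are both at least $c\varepsilon^{1/4}/L$.

Since $k\ge c\varepsilon^{-3/4}$, both $1-\bar T$ and $\mathrm{Cov}(r-T,V)$ are $O_P(\varepsilon^{3/8}\sqrt L)$, the latter by (4) and Cauchy–Schwarz. The denominators in (7) are at most $1+o_P(1)$. Thus $\hat\alpha-\alpha\ge c\varepsilon^{1/4}/L>\varepsilon$ with probability tending to one, and $P(\hat\alpha\le2)\to0$.

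*Case $s\le\varepsilon^{1/4}$.* By Lemma 2(a), the second integrand in (6) equals $(6+o_P(1))se^{-y}$ uniformly in $y\ge0$. For a standard exponential variable, $1-e^{-T}$ has mean $1/2$ and covariance $1/4$ with $T$. Hence
$$\bar W=(3+o_P(1))s,\qquad \mathrm{Cov}(W,V)=(\tfrac32+o_P(1))s,\qquad \mathrm{Var}\,W=O_P(s^2),$$
and $\bar V$ and $\mathrm{Var}\,V$ tend to 1. By (4), $\mathrm{Cov}(r-T,V)=\mathrm{Cov}(r-T,T)+o_P(s)$. Now (7), (5) and the central limit theorem for $\bar T$ give
$$\hat\alpha(k)=\alpha+(b+o_P(1))\frac{k}{NC}+\frac{\omega Z}{\sqrt k},\qquad Z\Rightarrow N(0,1).\tag{8}$$
Here $(b,\omega)=(6,2)$ for the Hill estimator and $(b,\omega)=(3,2\sqrt2)$ for the regression.

So $\hat\alpha\le2$ exactly when $Z\le\sqrt{NCs}\,\big(\varepsilon-(b+o_P(1))s\big)/\omega$. In both cases $b\omega^2=24$, and
$$\max_{s>0}\frac{\sqrt{NCs}\,(\varepsilon-bs)}{\omega}=\Big(\frac{4NC\varepsilon^3}{27b\omega^2}\Big)^{1/2}=\Big(\frac{NC\varepsilon^3}{162}\Big)^{1/2}\sim d,$$
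with the maximum at $s=\varepsilon/(3b)$. Replacing $b$ by $b-\kappa$ and letting $\kappa\downarrow0$ proves the upper bound.

If $d$ stays away from 0, the choice $k=\lceil NC\varepsilon/(3b)\rceil$ is admissible and attains the bound. If $d\to0$, take $k=\lceil L\rceil$. Then $\sqrt k\,\varepsilon\to0$ and $\sqrt k\,s\to0$, so the probability tends to $1/2$. ∎

### 3.4 Arbitrary methods

A better choice of $k$, or a different estimator, might be expected to help. To compare all methods, we formulate the claim "the tail exponent is at least $v$" as a hypothesis.

Let $\mathcal N_v$ be the class of continuous laws $F_0$ whose upper $p_0$-quantile is positive and for which $x^v\bar F_0(x)$ is nonincreasing beyond that quantile. In other words, the log-log plot of the upper tail is at least as steep as $-v$. Every law whose local exponent tends to a limit above $v$ belongs to this class for small enough $p_0$.

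Fix a level $a\in(0,1)$ and put $z_a=\Phi^{-1}(1-a)$. Let $\Pi$ be the supremum of the power against the Levy-stable law, over all tests based on $N$ observations that have level $a$ on $\mathcal N_v$. The tests may depend on $\alpha$, $\beta$ and $\sigma$.

**Theorem 4.** *Let $\alpha<v\le v_0$ and $\eta=v-\alpha$.*

*(i) If $\eta\to0$, then uniformly in $N$,*
$$\Pi=\Phi(d_*-z_a)+o(1),\qquad d_*^2=\frac{NC}{144}\Big[\eta^3-\Big(\eta-\frac3L\Big)_+^3\Big].$$

*(ii) If $\eta$ stays away from 0, then $\Pi\to a$ when $N\varepsilon/L\to0$, and $\Pi\to1$ when $N\varepsilon/L\to\infty$.*

*In all cases, therefore, the necessary and sufficient sample size is of order*
$$\frac{\max\{1/\eta,\ L\}}{\varepsilon\,\eta^2}.$$

*Proof of (i).* The quantity $\Pi$ is at least $a$ and is nondecreasing in $N$, while $d_*^2/N\to0$. It therefore suffices to treat $d_*\to\delta\in(0,\infty)$.

*Upper bound.* Let $F_0$ agree with $F$ up to the upper $p_0$-quantile. Beyond it, let the local exponent of $F_0$ be $\max\{xf/\bar F,\,v\}$. Then $F_0\in\mathcal N_v$.

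The variable $Y=-\log\bar F(X)$ is standard exponential under $F$. Under $F_0$ it has hazard rate $1+m(y)$, where
$$m(y)=\big(v/g(e^{-y})-1\big)_+\mathbf 1\{e^{-y}\le p_0\}.$$
By Lemma 2(d), $0\le m\le\eta$. Put $J=Em(Y)^2$, with expectations taken under $F$.

By Lemma 2(c), $m$ vanishes for $e^{-y}\ge(1+\kappa)Cs_0$. Wherever $m>0$, we have $g=2+o(1)$. Apply Lemma 2(a) for a lower bound and Lemma 2(b) for an upper bound, and let $\kappa\downarrow0$. This gives
$$J\sim\frac C4\int_0^{s_0}(\eta-12s)_+^2\,ds\sim\frac{d_*^2}N .\tag{9}$$
Here we used that $t\mapsto\int_0^t(\eta-y)_+^2dy$ is concave, nondecreasing and zero at 0. Multiplying $t$ by $1+o(1)$ thus changes it by a factor $1+o(1)$.

The logarithm of $dF_0/dF$ is
$$\lambda=\log(1+m(Y))-M(Y),\qquad M(y)=\int_0^ym .$$
Integration by parts gives $EM^n=nE[M^{n-1}m]$ for $n\ge1$. Hence $E(m-M)=0$ and $E(m-M)^2=J$, as in Ref. [19]. Hölder's inequality gives $EM^3\le27Em^3\le27\eta J$. Consequently
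$$E\lambda\sim-J/2,\qquad E\lambda^2\sim J,\qquad E|\lambda|^3=O(\eta J).$$
By Lyapunov's theorem, the log-likelihood ratio of the sample tends to $N(-\delta^2/2,\delta^2)$ under $F$. By Le Cam's third lemma [20], it tends to $N(\delta^2/2,\delta^2)$ under $F_0$. The Neyman–Pearson lemma yields $\Pi\le\Phi(\delta-z_a)+o(1)$.

*Lower bound.* Put
$$s_1=\min(s_0,\eta/12),\qquad k=\lfloor(1-\sqrt\eta)NCs_1\rfloor,\qquad c_j=\eta-\frac{12j}{NC}.$$
Then $k\asymp\eta^{-2}$, $0<c_j\le\eta$, and $\sum_{j\le k}c_j^2\to4\delta^2$ by (9). Consider the statistic
$$\Theta=\sum_{j=1}^kc_j\,j\,v\log\frac{X_{(j)}}{X_{(j+1)}} .$$
Reject when $X_{(k+1)}>0$ and $\Theta$ exceeds the upper $a'$-quantile of $\sum c_j\xi_j$, where $a'=a-P(U>p_0)\to a$.

Under any law in $\mathcal N_v$, on the event $U\le p_0$ we have $jv\log(X_{(j)}/X_{(j+1)})\le\xi_j$ for all $j\le k$. So the test has level $a$.

Under the Levy-stable law, (4) shows that $U\le Cs_1$ with probability tending to one, because $k^{-1/2}=o(\sqrt\eta)$. Lemma 2(a) and (4) then give
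$$v/g(p)=1+c_j/2+o_P(\eta),$$
uniformly in $j\le k$ and $p\in[U_j,U_{j+1}]$. Since $\sum c_j=O(1/\eta)$,
$$\Theta=\sum c_j\xi_j\big(1+c_j/2+o_P(\eta)\big)=\sum c_j\xi_j+2\delta^2+o_P(1).$$
Also $\sum c_j(\xi_j-1)\Rightarrow N(0,4\delta^2)$, because $\max c_j\to0$. The power therefore tends to $\Phi(\delta-z_a)$.

*Proof of (ii).* By Lemma 2(c), the laws $F$ and $F_0$ agree outside a set of mass $2Cs_0$. The total variation distance between the laws of the two samples is thus at most $2NCs_0\asymp N\varepsilon/L$. This proves the first claim.

For the second claim, use the preceding test with all $c_j=1$. Then $\Theta=vk/\hat\alpha_H(k)$, and we call this the *Hill test*. It has level $a$ for the same reason. Take $k=\lfloor NCs_0/2\rfloor\to\infty$. Theorem 1 gives $\hat\alpha_H\to2$ in probability, while the critical value of $\Theta$ is $(1+o(1))k$ and $v$ stays above 2. So the power tends to 1. ∎

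Linearly decreasing weights are familiar from kernel tail estimation [10], and Drees [12] showed in a minimax setting that the Hill estimator is slightly suboptimal. Here the loss can be computed exactly.

**Corollary.** *For $v=2$,*
$$\Pi=\Phi\Big((2-\alpha)^2\sqrt{(1+\beta)N/288}-z_a\Big)+o(1).$$
*If $d$ stays away from 0, the Hill test with $k$ as in Theorem 3 has power $\Phi(d-z_a)+o(1)$. It thus needs $9/8$ times as many observations as the optimal test. The Hill test with $k=\lfloor\sqrt N\rfloor$, which uses no knowledge of $\alpha$, has power tending to 1 whenever any level-$a$ test does.*

*Proof.* Take $\eta=\varepsilon<3/L$ in Theorem 4. The Hill test rejects when $\hat\alpha_H<2-2(z_a+o(1))/\sqrt k$, so its power follows from (8), and $d^2/d_*^2\to288/324=8/9$. If $\Pi\to1$, then $N\varepsilon^4\to\infty$. For $k=\lfloor\sqrt N\rfloor$ this gives $k/(NC)=o(\varepsilon)$ and $\sqrt k\,\varepsilon\to\infty$, and (8) applies again. ∎

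The obstruction works in both directions. Take $v=2+\varepsilon^2$ and $N=o(\varepsilon^{-4})$. The proof of the upper bound shows that the total variation distance between samples from $F$ and from $F_0$ tends to 0. No procedure can then tell the Levy-stable law from a law whose right tail has index above 2.

For $|\beta|<1$, the same holds for both tails together. Adding the expansions of Lemma 1 for $\beta$ and $-\beta$ gives an expansion of the same form for $|X|$, with the Gaussian term doubled and $C\sim\varepsilon$. The proof of Theorem 4 then applies to $|X|$, provided $F_0$ keeps the conditional law of the sign given $|X|$. The resulting $F_0$ has finite variance.

## 4 Conclusions

We have shown that the sample size needed to see the Levy-stable regime in the tails grows as $(2-\alpha)^{-4}$. This order is attained by log-log regression and by the Hill estimator. It cannot be improved by any test that is valid for all tails of exponent at least 2, including tests that use bias correction or a data-driven $k$. Rejecting an inverse cubic law is much easier, and takes of the order of $L/\varepsilon$ observations. The two regimes meet at $v-\alpha=3/L$.

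Table 1 evaluates the leading terms of our formulas at the largest index simulated in Ref. [4].

**Table 1.** Leading-order values for $\alpha=1.95$, $\beta=0$.

| Quantity | Formula | Value | Reported in Ref. [4] |
|---|---|---|---|
| Plateau of the Hill plot | Theorem 2 | 4.7 | 4.4–4.6 |
| $k$ at which the Hill plot crosses 2, $N=10^8$ | $NC\varepsilon/6$, from (8) | $2.0\times10^4$ | $2\times10^4$ |
| Best probability of an estimate $\le2$, $N=10^6$ | Theorem 3 | 0.56 | — |
| Best power at level 5%, $v=2$, $N=10^6$ | Corollary | 0.07 | — |
| $N$ for an estimate $\le2$ with probability 0.95 | Theorem 3 | $1.4\times10^8$ | — |

The theorems are asymptotic, and we have not bounded the remainders at any particular $\alpha$. At $\alpha=1.8$, for instance, Theorem 2 gives 3.4 against the reported 2.8–2.9. The results concern independent observations from a mean-zero law. Finally, the lower bound does not restrict methods that assume Levy-stability, since these may also use the center of the distribution.
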